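\documentclass{amsart}

\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{fullpage}
\usepackage{xcolor}
\definecolor{darkblue}{rgb}{0.0,0,0.7}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=darkblue]{hyperref}

\newcommand{\newword}[1]{\textcolor{darkblue}{\textbf{\emph{#1}}}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\mfG}{\mathfrak{G}}
\newcommand{\mfS}{\mathfrak{S}}
\newcommand{\mfM}{\mathfrak{M}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\reg}{reg}

\begin{document}

\title{M\"obius inversion formulas for all Grothendieck polynomials}
\author{Claude}
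\date{Autonomous unpublished manuscript}

\begin{abstract}
O.~Pechenik and M.~Satriano showed that the Grothendieck polynomial $\mfG_w$ is given by a M\"obius function when the Schubert polynomial $\mfS_w$ is multiplicity-free. We extend their theorem to all permutations. For each $k\geq-1$, M\"obius inversion produces a polynomial $\mfM_w^{(k)}$ from the terms of $\mfG_w$ of degree at most $\ell(w)+k$; the case $k=-1$ is their formula, and the case $k=0$ uses only $\mfS_w$. We prove that the coefficients of these polynomials increase in absolute value to those of $\mfG_w$, and that $\mfM_w^{(k)}=\mfG_w$ exactly when $k$ is at least an explicit statistic $\kappa(w)$, which is monotone under pattern containment. We also determine, for every $w$, which coefficients of $\mfG_w$ the original formula gets right. Our approach is to identify the successive corrections with Hodge numbers of general linear sections of matrix Schubert varieties.
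\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The points of the \newword{flag variety} are the chains of subspaces of $\C^n$ with one member of each dimension. Its Schubert varieties, indexed by $w\in S_n$, give bases for both its cohomology and its $K$-theory. A.~Lascoux and M.-P.~Sch\"utzenberger represented these two bases by the \newword{Schubert polynomials} $\mfS_w$ and the \newword{Grothendieck polynomials} $\mfG_w$ in $\Z[x_1,\dots,x_n]$; see \cite{KM} for background. The polynomial $\mfS_w$ is the part of $\mfG_w$ of lowest degree, and this degree is the Coxeter length $\ell=\ell(w)$. We ask how far the terms of low degree in $\mfG_w$ control the others.

Order $\Z^n$ componentwise, and write
\[
\mfG_w=\sum_\alpha c_\alpha\xx^\alpha,\qquad s(\beta)=\sum_{\alpha\leq\beta}c_\alpha .
\]
Let $\delta_i$ be the degree of $\mfS_w$ in $x_i$, and put
\[
P=\{\beta\in\Z^n\mid\alpha\leq\beta\leq\delta\text{ for some }\alpha\in\supp(\mfS_w)\}.
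\]
This set contains $\supp(\mfG_w)$. Adjoining a minimum $\widehat0$ gives the poset $P_w$ of K.~M\'esz\'aros, L.~Setiabrata, and A.~St.~Dizier \cite{MSSD}, who denote $\delta$ by $\mathrm{wt}(\overline{D(w)})$. Let $\mu_w$ be its M\"obius function. They conjectured that
\begin{equation}\label{eq:PS}
\mfG_w=-\sum_{\beta\in P}\mu_w(\widehat0,\beta)\,\xx^\beta
\end{equation}
whenever all nonzero coefficients of $\mfS_w$ equal $1$. Equivalently, $s=1$ on $P$ for such $w$. This was proved by O.~Pechenik and M.~Satriano \cite{PS} from results of M.~Brion \cite{Brion:free} and A.~Knutson \cite{Knutson}; see \cite{CCMM} for another proof. For every other $w$, formula \eqref{eq:PS} fails already in degree $\ell$.

More has been learned recently about arbitrary $w$. Nguyen-Dang and Wang showed that $\supp(\mfG_w)$ is a generalized polymatroid, and Y.~Cid-Ruiz extended this to double Grothendieck polynomials (see \cite{CidRuiz} for both results). Closest to our subject, X.~Han, S.~Ma, and S.~Sun \cite{HMS} proved another conjecture of \cite{MSSD}: one has $s(\beta)=1$ when $\xx^\beta$ is a term of top degree in $\mfG_w$. They did so by showing that $s(\beta)=1$ whenever $\beta$ is large compared to the degrees of the specializations
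\[
\mfG_S=\mfG_w|_{x_i=1\text{ for }i\notin S},\qquad S\subseteq[n].
\]

Our main result makes \eqref{eq:PS} the first of a sequence of formulas that reaches $\mfG_w$ for every $w$. Write $\beta(S)=\sum_{i\in S}\beta_i$ and $|\beta|=\beta([n])$, and define
\[
\ell_S=\min\{\alpha(S)\mid\alpha\in\supp(\mfS_w)\},\qquad e_\beta(S)=\beta(S)-\ell_S.
\]
Let $\beta^S$ be the vector that agrees with $\beta$ on $S$ and whose restriction to $[n]\smallsetminus S$ is lexicographically largest among the restrictions of the elements of $\supp(\mfS_w)$. We will see that $|\beta^S|=\ell+e_\beta(S)$.

Fix $k\geq-1$. For $\beta\in P$, consider the poset
\[
L_k(\beta)=\{\emptyset\}\cup\{S\subseteq[n]\mid e_\beta(S)\leq k\},
\]
ordered by inclusion. Let $\nu(S)=-\mu(S,\widehat1)$, where $\mu$ is the M\"obius function of $L_k(\beta)$ with a new maximum $\widehat1$ adjoined. In other words, the sum of $\nu(S)$ over all $S\supseteq R$ in $L_k(\beta)$ is $1$ for each $R\in L_k(\beta)$. Set
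\[
m_k(\beta)=\sum_{S\in L_k(\beta)}\nu(S)\,s(\beta^S).
\]
The \newword{M\"obius polynomial of level $k$} is
\[
\mfM_w^{(k)}=\sum_{\gamma\leq\beta\text{ in }P}\mu_w(\gamma,\beta)\,m_k(\gamma)\,\xx^\beta .
\]
Its coefficients are thus found by labelling $P$ so that the labels weakly below each $\beta$ sum to $m_k(\beta)$.

For $k=-1$ we have $m_{-1}=1$, since the lexicographically leading coefficient of $\mfS_w$ is $1$. So $\mfM_w^{(-1)}$ is the right side of \eqref{eq:PS}. For $k\geq0$, the definition uses only the terms of $\mfG_w$ of degree at most $\ell+k$. In particular, $\mfM_w^{(0)}$ is computed from $\mfS_w$ alone. Here $L_0(\beta)$ has a largest element $S$, consisting of the coordinates of $\beta$ that cannot be lowered without leaving $P$, and $m_0(\beta)$ is the coefficient of $\xx^{\beta^S}$ in $\mfS_w$. Finally, define
\[
\kappa(w)=\max_{\emptyset\neq S\subseteq[n]}\big(\deg\mfG_S-\ell_S-|S|\big)\geq-1 .
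\]

\begin{theorem}\label{thm:main}
Let $w$ be any permutation, let $\beta\in P$, and let $k\geq-1$.
\begin{enumerate}[\rm(a)]
\item With $\varepsilon=(-1)^{|\beta|-\ell}$, we have
\[
0\leq\varepsilon\,[\xx^\beta]\mfM_w^{(-1)}\leq\varepsilon\,[\xx^\beta]\mfM_w^{(0)}\leq\varepsilon\,[\xx^\beta]\mfM_w^{(1)}\leq\dots\leq\varepsilon\,[\xx^\beta]\mfG_w .
\]
\item The polynomials $\mfM_w^{(k)}$ and $\mfG_w$ agree in degrees at most $\ell+k$. If they agree at every divisor of $\xx^\beta$ of degree $\ell+k+1$, then they agree at $\xx^\beta$. In particular, if they agree in degree $\ell+k+1$, then they are equal.
\item We have $\mfG_w=\mfM_w^{(k)}$ if and only if $k\geq\kappa(w)$.
\end{enumerate}
\end{theorem}

The theorem of Pechenik and Satriano is the last sentence of (b) for $k=-1$. Our second result finds the exact range of validity of their formula, one coefficient at a time. By Theorem~\ref{thm:main}(a), both sides of \eqref{eq:PS} vanish outside $\supp(\mfG_w)$.

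\begin{theorem}\label{thm:local}
Let $w$ be any permutation.
\begin{enumerate}[\rm(a)]
\item If $\xx^\beta$ is divisible by some monomial that has coefficient $1$ in $\mfS_w$, then $s(\beta)=1$.
\item Let $\beta\in\supp(\mfG_w)$. Then $c_\beta=-\mu_w(\widehat0,\beta)$ if and only if the set of $\alpha\in\supp(\mfS_w)$ with $\beta-\alpha\in\{0,1\}^n$ is nonempty and $c_\alpha=1$ for all of its members.
\end{enumerate}
\end{theorem}

The statistic $\kappa(w)$ can be read from the one-line notation of $w$ (see Section~\ref{sec:patterns}). By Theorem~\ref{thm:main}, it equals $-1$ exactly when $\mfS_w$ is multiplicity-free, a condition that A.~Fink, M\'esz\'aros, and St.~Dizier \cite{FMS:zeroone} characterized by pattern avoidance. The permutations at every level are likewise closed under taking patterns.

\begin{proposition}\label{prop:patterns}
If $w$ contains the pattern $\sigma$, then $\kappa(\sigma)\leq\kappa(w)$. Moreover, $\kappa(w)\leq0$ if $w\in S_5$ or if $w$ has no descent after position $3$.
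\end{proposition}

Thus level $0$ already computes $\mfG_w$ from $\mfS_w$ for all Schubert polynomials in three variables, whose coefficients are unbounded. When $\kappa(w)\geq1$, our formula needs more input than $\mfS_w$. One might hope instead for a rule that, like \eqref{eq:PS}, finds $c_\beta$ from the terms of $\mfS_w$ dividing $\xx^\beta$. We show in Section~\ref{sec:example} that no such rule is valid for all $w$.

Theorems~\ref{thm:main} and~\ref{thm:local} are proved in Section~\ref{sec:proof}. As in \cite{PS}, we work in a product of projective spaces, but we use no degeneration. The number $s(\beta)$ is the holomorphic Euler characteristic of a general linear section of a matrix Schubert variety, and we show that $m_k(\beta)$ is the same alternating sum stopped at degree $k$. This computation is modelled on A.~Khovanskii's treatment of complete intersections (see \cite{KK}). The signs then come from a vanishing theorem, as in Brion's work \cite{Brion:positive}, combined with the weight spectral sequence. The easy direction of Theorem~\ref{thm:main}(c) extends \cite[Lemma~6.1]{HMS}, which gives it for $k=-1$.

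\section{Proof of Theorems \ref{thm:main} and \ref{thm:local}}\label{sec:proof}

Write $\one_T$ for the indicator vector of $T\subseteq[n]$, and $\one_i$ for $\one_{\{i\}}$. By \cite{FMS:perm}, $\supp(\mfS_w)$ is the set of integer points of a generalized permutahedron. We use three standard consequences (see \cite[Chapter~44]{Schrijver}).
\begin{itemize}
\item Each function $e_\beta$ is submodular.
\item An integer vector $\beta$ lies above an element of $\supp(\mfS_w)$ if and only if $e_\beta(S)\geq0$ for all $S$.
\item The lexicographically largest restriction to $[n]\smallsetminus S$ has the largest possible sum, namely $\ell-\ell_S$. Hence $|\beta^S|=\ell+e_\beta(S)$.
\end{itemize}
The first two imply the description of $L_0(\beta)$ given in Section~\ref{sec:intro}.

Let $N=n-1$, and recall that $\mfG_w$ has degree at most $N$ in each variable. The \newword{matrix Schubert variety} of $w$ consists of the complex $n\times n$ matrices whose northwest $p\times q$ submatrix has rank at most $\#\{j\leq p\mid w(j)\leq q\}$ for all $p,q$. Projectivizing each row gives $Y\subseteq(\bP^N)^n$. By \cite[Theorems~A and~2.4.3]{KM} and the discussion there, $Y$ is irreducible of codimension $\ell$, it has rational singularities, and
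\[
[\cO_Y]=\mfG_w(x_1,\dots,x_n)\in K^0((\bP^N)^n),\qquad\text{where }x_i=1-[\cO(-\one_i)].
\]
Fix a projective resolution of singularities $X\to Y$. In the $i$th factor, choose a general flag of linear subspaces $\Lambda_{i,0}\subset\dots\subset\Lambda_{i,N}=\bP^N$. For $\beta\in\{0,\dots,N\}^n$, let $X_\beta\subseteq X$ be the preimage of $\prod_i\Lambda_{i,\beta_i}$. Set $X_\beta=\emptyset$ if $\beta$ has a negative entry. By Kleiman's transversality theorem, $X_\beta$ is either empty or smooth of pure dimension $|\beta|-\ell$, and each of its components meets the locus where $X\to Y$ is an isomorphism. Put
\[
h^q(\beta)=\dim H^q(X_\beta,\cO).
\]
The class of $\prod_i\Lambda_{i,\beta_i}$ is $\prod_ix_i^{N-\beta_i}$. A monomial in the $x_i$ has Euler characteristic $1$ if all its exponents are at most $N$, and is zero otherwise. Since $Y$ has rational singularities, the projection formula gives
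\begin{equation}\label{eq:chi}
s(\beta)=\sum_q(-1)^qh^q(\beta).
\end{equation}

For $S\subseteq[n]$, let $Y_S$ be the image of $Y$ in $(\bP^N)^S$. Let $\bar\beta^S$ be the vector that agrees with $\beta$ on $S$ and has all other entries equal to $N$.

\begin{lemma}\label{lem:forget}
We have $\codim Y_S=\ell_S$, and this is also the lowest degree of a term of $\mfG_S$. For $\beta\in\{0,\dots,N\}^n$ and all $q$, we have
\[
h^q(\bar\beta^S)=h^q(\beta^S)\qquad\text{and}\qquad h^q(\beta)=h^q(\min(\beta,\delta)).
\]
\end{lemma}

\begin{proof}
The matrix Schubert variety is cut out by minors, and each minor is either linear in a given row or independent of it. Hence the variety is preserved by setting a row to zero, and $Y_S$ is cut out by those of the minors that involve only rows in $S$. So for $i\in S$, the fibers of the surjection $\pi\colon Y_S\to Y_{S\smallsetminus i}$ are linear subspaces of $\bP^N$. Over a dense open set $U$ they form a projective subbundle of codimension
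\[
d(S,i)=\codim Y_S-\codim Y_{S\smallsetminus i}.
\]
Define $h^q_S(\beta)$ in the same way as $h^q(\beta)$, using a resolution of $Y_S$ and the entries of $\beta$ in $S$. We claim that
\begin{equation}\label{eq:onerow}
h^q_S(\beta)=h^q_{S\smallsetminus i}(\beta)\qquad\text{if }\beta_i\geq d(S,i).
\end{equation}
Let $\Lambda=(\Lambda_j)_{j\in S}$ range over tuples of linear subspaces with $\dim\Lambda_j=\beta_j$. The incidence varieties
\[
I=\Big\{(y,\Lambda)\Bigm| y\in Y_S\cap\prod_{j\in S}\Lambda_j\Big\},\qquad
I'=\Big\{(y',\Lambda)\Bigm| y'\in Y_{S\smallsetminus i}\cap\prod_{j\in S\smallsetminus i}\Lambda_j\Big\}
\]
are irreducible. Let $I'_0\subseteq I'$ be the open set where $y'\in U$ and $\Lambda_i$ meets $\pi^{-1}(y')$ transversally. It is nonempty, and its preimage $I_0\subseteq I$ is a projective bundle over it with fiber $\bP^{\beta_i-d(S,i)}$. The fibers of $I_0$ and $I'_0$ over a general $\Lambda$ are dense in those of $I$ and $I'$. So a general section of $Y_S$ is birational, component by component, to the product of a general section of $Y_{S\smallsetminus i}$ with a projective space. This proves \eqref{eq:onerow}, since the groups $H^q(\cO)$ of a smooth projective variety are stable birational invariants.

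Repeated use of \eqref{eq:onerow} gives $h^q(\bar\beta^S)=h^q_S(\beta)$. By \eqref{eq:chi}, the numbers $\sum_q(-1)^qh_S^q(\beta)$ are therefore the partial sums of the coefficients of $\mfG_S$. They vanish when $\beta(S)<\codim Y_S$, and they are the multidegrees of $Y_S$ when $\beta(S)=\codim Y_S$. So $\mfG_S$ has lowest degree $\codim Y_S$. By \eqref{eq:onerow}, its degree in $x_i$ is at most $d(S,i)$. Setting $x_i=1$ lowers its lowest degree by exactly $d(S,i)$. It follows that the lowest part of $\mfG_S$ has degree exactly $d(S,i)$ in $x_i$, and that the coefficient of this power of $x_i$ is the lowest part of $\mfG_{S\smallsetminus i}$. In particular $d([n],i)=\delta_i$, so \eqref{eq:onerow} gives the last assertion of the lemma.

Now remove the elements of $[n]\smallsetminus S$ from $[n]$ in increasing order. By the previous paragraph, the successive numbers $d$ are the entries of $\beta^S$ outside $S$. Their sum is $\ell-\ell_S$, so $\codim Y_S=\ell_S$. Finally, \eqref{eq:onerow} gives $h^q(\beta^S)=h^q_S(\beta)$.
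\end{proof}

If $e_\beta(S)<0$ for some $S$, then $\prod_{i\in S}\Lambda_{i,\beta_i}$ misses $Y_S$, so $X_\beta$ is empty. For $\alpha\in\supp(\mfS_w)$, the section $X_\alpha$ consists of $c_\alpha$ points. Hence, for $\beta\leq\delta$, the section $X_\beta$ is nonempty exactly when $\beta\in P$. Extending $m_k$ by zero outside $P$, we have for $\beta\in P$ that
\begin{equation}\label{eq:difference}
c_\beta=\sum_{T\subseteq[n]}(-1)^{|T|}s(\beta-\one_T),\qquad
[\xx^\beta]\mfM_w^{(k)}=\sum_{T\subseteq[n]}(-1)^{|T|}m_k(\beta-\one_T).
\end{equation}

Let $K$ be the Koszul complex on $X$ of the linear forms defining $\prod_i\Lambda_{i,\beta_i}$. It resolves $\cO_{X_\beta}$, and it is a direct sum of line bundles $\cO(-a)$, with $0\leq a_i\leq N-\beta_i$, placed in degree $-|a|$. If $\cF$ is a family of subsets of $[n]$ closed under taking subsets, then the summands with $\supp(a)\in\cF$ form a subcomplex $K_\cF$.

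\begin{lemma}\label{lem:vanish}
Let $\beta\in\{0,\dots,N\}^n$.
\begin{enumerate}[\rm(i)]
\item The hypercohomology of $K/K_\cF$ vanishes in degrees less than $\min_{R\notin\cF}e_\beta(R)$.
\item For $V\subseteq[n]$, we have $H^j(X_\beta,\cO(-\one_V))=0$ for $j<\min_{R\supseteq V}e_\beta(R)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $L$ is a globally generated line bundle on a smooth complex projective variety, then $H^j(L^{-1})=0$ for $j$ less than the Iitaka dimension of $L$ \cite[\S5]{EV}. If $b\geq0$ has support $R$, then $\cO(b)$ is pulled back to $X$ from a very ample bundle on $Y_R$, so its Iitaka dimension is $N|R|-\ell_R$. Consider a summand $\cO(-a-\one_V)$ of $K\otimes\cO(-\one_V)$, and let $R=\supp(a)\cup V$. This summand contributes to hypercohomology only in degrees at least
\[
N|R|-\ell_R-|a|\geq N|R|-\ell_R-\big(N|R|-\beta(R)\big)=e_\beta(R).
\]
This gives (ii), and the case $V=\emptyset$ gives (i).
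\end{proof}

We can now identify the weights $m_k$.

\begin{proposition}\label{prop:truncate}
For $\beta\in P$ and $k\geq0$, we have $m_k(\beta)=\sum_{q=0}^k(-1)^qh^q(\beta)$.
\end{proposition}

\begin{proof}
Let $S_1,\dots,S_t$ be the maximal elements of $L=L_k(\beta)$. For nonempty $J\subseteq[t]$, write $S_J=\bigcap_{j\in J}S_j$. If $R\in L$ is not contained in $S_j$, then $e_\beta(R\cup S_j)>k\geq e_\beta(S_j)$, and submodularity gives $e_\beta(R\cap S_j)<e_\beta(R)$. By induction, every $S_J$ lies in $L$. The numbers $\sum_{J:\,S_J=S}(-1)^{|J|-1}$ satisfy the equations that define $\nu(S)$, so
\begin{equation}\label{eq:crosscut}
m_k(\beta)=\sum_{\emptyset\neq J\subseteq[t]}(-1)^{|J|-1}s(\beta^{S_J}).
\end{equation}

Let $K_J$ be the subcomplex of $K$ formed by the summands with $\supp(a)\subseteq S_J$. It resolves the structure sheaf of the section indexed by $\bar\beta^{S_J}$. By Lemma~\ref{lem:forget}, its hypercohomology has dimensions $h^q(\beta^{S_J})$. So its Euler characteristic is $s(\beta^{S_J})$, and its hypercohomology vanishes in degrees greater than $|\beta^{S_J}|-\ell=e_\beta(S_J)$, hence in degrees greater than $k$.

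Let $\cF$ consist of all subsets of members of $L$. There is an exact sequence of complexes
\[
\cdots\to\bigoplus_{|J|=2}K_J\to\bigoplus_{|J|=1}K_J\to K_\cF\to0 .
\]
Indeed, on a summand $\cO(-a)$ of $K_\cF$ it is the augmented chain complex of the simplex on $\{j\mid\supp(a)\subseteq S_j\}$. Therefore $K_\cF$ has no hypercohomology in degrees greater than $k$, and its Euler characteristic is $m_k(\beta)$ by \eqref{eq:crosscut}. On the other hand, $e_\beta(R)>k$ for all $R\notin\cF$. By Lemma~\ref{lem:vanish}(i), the inclusion $K_\cF\to K$ induces isomorphisms on hypercohomology in degrees at most $k$. The formula follows.
\end{proof}

For $V\subseteq[n]$, the divisor $D=\sum_{i\in V}X_{\beta-\one_i}$ on $X_\beta$ has simple normal crossings, and $\cO(-D)=\cO(-\one_V)$. Resolving $\cO(-D)$ by the structure sheaves of $X_\beta$ and of the intersections $X_{\beta-\one_T}$ gives a spectral sequence
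\begin{equation}\label{eq:ss}
E_1^{p,q}=\bigoplus_{T\subseteq V,\ |T|=p}H^q(X_{\beta-\one_T},\cO)\ \Longrightarrow\ H^{p+q}(X_\beta,\cO(-\one_V)).
\end{equation}

\begin{lemma}\label{lem:hodge}
Let $\beta\in P$ and $e=|\beta|-\ell$. Suppose that $e_\beta(R)\geq e$ for all $R\supseteq V$; this holds, for instance, if $V=[n]$. Then $E_2^{p,q}=0$ unless $p+q=e$. Consequently, for every $q$,
\[
(-1)^{e-q}\sum_{T\subseteq V}(-1)^{|T|}h^q(\beta-\one_T)\geq0 .
\]
\end{lemma}

\begin{proof}
We first recall why \eqref{eq:ss} degenerates at $E_2$. The same construction with constant sheaves gives the weight spectral sequence for $H_c^*(X_\beta\smallsetminus D,\C)$, which degenerates at $E_2$ \cite{Deligne}. The inclusions $\C\subset\cO$ map that spectral sequence to \eqref{eq:ss}. On $E_1$ this map is surjective, and the Hodge decomposition splits it compatibly with the differential. So it is surjective on $E_2$, and by induction all later differentials of \eqref{eq:ss} vanish.

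The abutment of \eqref{eq:ss} is zero in degrees less than $e$ by Lemma~\ref{lem:vanish}(ii), and in degrees greater than $e=\dim X_\beta$. This proves the first claim. The displayed quantity then equals $\dim E_2^{e-q,q}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Let $e=|\beta|-\ell$. By Proposition~\ref{prop:truncate}, on $P$ we have $m_0=h^0$ and $m_q-m_{q-1}=(-1)^qh^q$ for $q\geq1$. Also $m_q=s$ for large $q$. So \eqref{eq:difference} and Lemma~\ref{lem:hodge}, with $V=[n]$, give
\[
0\leq\varepsilon\,[\xx^\beta]\mfM_w^{(0)}\leq\varepsilon\,[\xx^\beta]\mfM_w^{(1)}\leq\dots\leq\varepsilon\,c_\beta .
\]
It remains to treat level $-1$. Consider
\[
\Delta=\{T\subseteq[n]\mid\beta-\one_T\in P\}=\{T\subseteq[n]\mid\ |T\cap S|\leq e_\beta(S)\text{ for all }S\}.
\]
By \eqref{eq:difference}, we have $[\xx^\beta]\mfM_w^{(-1)}=\sum_{T\in\Delta}(-1)^{|T|}$. Since $e_\beta$ is nonnegative and submodular, $\Delta$ is the set of independent sets of a matroid of rank $\min_S(e_\beta(S)+n-|S|)\leq e$ \cite[Chapter~44]{Schrijver}. If $\Delta$ has a coloop, then the alternating sum vanishes and we are done. If the rank is less than $e$, then the minimum is attained at some $S\neq[n]$, and every element outside $S$ is a coloop. So we may assume that $\Delta$ has rank $e$. Its bases $B$ then correspond to the elements $\alpha_B=\beta-\one_B$ of $\supp(\mfS_w)$.

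Choose any total order on $[n]$. For a basis $B$, let $I(B)$ be the set of elements of $B$ that are least in their fundamental cocircuit. The intervals $[B\smallsetminus I(B),B]$ partition $\Delta$ \cite[\S7.3]{Bjorner}. Hence
\[
\varepsilon\,[\xx^\beta]\mfM_w^{(0)}=\sum_B\ \sum_{U\subseteq I(B)}(-1)^{|U|}h^0(\alpha_B+\one_U).
\]
Each inner sum is nonnegative. To see this, apply Lemma~\ref{lem:hodge} with $q=0$ and $V=I(B)$ to the vector $\gamma=\alpha_B+\one_V$, noting that $e_\gamma(R)\geq|V|=|\gamma|-\ell$ for $R\supseteq V$. Keeping only the bases with $I(B)=\emptyset$, we obtain
\begin{equation}\label{eq:activity}
\varepsilon\,[\xx^\beta]\mfM_w^{(0)}\ \geq\sum_{B:\,I(B)=\emptyset}c_{\alpha_B}\ \geq\ \#\{B\mid I(B)=\emptyset\}=\varepsilon\,[\xx^\beta]\mfM_w^{(-1)}.
\end{equation}
The last equality comes from summing $(-1)^{|T|}$ over the same partition of $\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
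(a) Let $\alpha\leq\beta$, where $|\alpha|=\ell$ and $c_\alpha=1$. We may assume that $\beta\leq\delta$. If $\gamma$ and $\gamma-\one_i$ lie in $P$, then $e_\gamma(R)\geq1$ for every $R$ containing $i$. Lemma~\ref{lem:vanish}(ii) then gives $H^0(X_\gamma,\cO(-\one_i))=0$, so $h^0(\gamma)\leq h^0(\gamma-\one_i)$. Descending from $\beta$ to $\alpha$, we find $h^0(\beta)\leq h^0(\alpha)=1$. Thus $X_\beta$ is irreducible.

Projecting each $\Lambda_{i,\beta_i}$ from $\Lambda_{i,\alpha_i-1}$ (the empty set if $\alpha_i=0$) gives a rational map
\[
X_\beta\dashrightarrow\prod_i\bP^{\beta_i-\alpha_i}.
\]
A general fiber is a general section of type $\alpha$, since such a section misses the centers of projection. It is therefore a single reduced point. So $X_\beta$ is rational, and $s(\beta)=1$ by \eqref{eq:chi}.

(b) We keep the notation of the previous proof. Suppose that the condition holds. Then $\Delta$ has rank $e$, and every $T\in\Delta$ lies in a basis $B$ with $c_{\alpha_B}=1$. By (a), we have $s(\beta-\one_T)=1$ for all $T\in\Delta$. Now \eqref{eq:difference} gives $c_\beta=[\xx^\beta]\mfM_w^{(-1)}$.

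Conversely, suppose that $[\xx^\beta]\mfM_w^{(-1)}=c_\beta\neq0$. Then $\Delta$ has no coloop and has rank $e$, so the set in question is nonempty. By Theorem~\ref{thm:main}(a), equality holds throughout \eqref{eq:activity}, for every order on $[n]$. Given a basis $B$, choose an order in which the elements of $B$ come last. Since there are no coloops, each fundamental cocircuit contains an element outside $B$. So $I(B)=\emptyset$, and \eqref{eq:activity} forces $c_{\alpha_B}=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
For $k=-1$, the first assertion is trivial. The hypothesis of the second says that every term of $\mfS_w$ dividing $\xx^\beta$ has coefficient $1$. Theorem~\ref{thm:local}(a) then gives $s=m_{-1}$ on all elements of $P$ below $\beta$, as required.

Let $k\geq0$. By Proposition~\ref{prop:truncate}, we have $m_k(\gamma)=s(\gamma)$ whenever $|\gamma|\leq\ell+k$, which is the first assertion. The hypothesis of the second therefore says that $h^{k+1}(\gamma)=0$ for all $\gamma\leq\beta$ with $|\gamma|=\ell+k+1$. It suffices to deduce that $h^q(\gamma)=0$ for all $\gamma\leq\beta$ and all $q>k$.

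Suppose not, and take $\gamma$ minimal such that $h^q(\gamma)\neq0$ for some $q>k$. In the spectral sequence \eqref{eq:ss} for $\gamma$ and $V=[n]$, the only nonzero term in row $q$ is $E_1^{0,q}$. Lemma~\ref{lem:hodge} gives $q=\dim X_\gamma$, and so $q\geq k+2$ by hypothesis. By Serre duality, some component $Z$ of $X_\gamma$ has $H^0(Z,\omega_Z)\neq0$. Choose $i$ such that $Z$ maps nonconstantly to the $i$th factor, and let $Z'=Z\cap X_{\gamma-\one_i}$. Then $h^0(Z,\cO(Z'))\geq2$. Multiplying sections on the irreducible variety $Z$ gives
\[
h^0(Z,\omega_Z(Z'))\geq h^0(Z,\omega_Z)+h^0(Z,\cO(Z'))-1>h^0(Z,\omega_Z).
\]
By adjunction, $H^0(Z',\omega_{Z'})\neq0$. Hence $h^{q-1}(\gamma-\one_i)\neq0$. Since $q-1>k$, this contradicts the minimality of $\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
Suppose first that $k\geq\kappa(w)$, and fix $\beta\in P$. For $R\subseteq[n]$, let
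\[
\tau_R=(-1)^{|R|}\sum_{\alpha:\ \alpha_i>\beta_i\text{ for all }i\in R}c_\alpha .
\]
By Lemma~\ref{lem:forget} and inclusion--exclusion, $s(\beta^S)=s(\bar\beta^S)=\sum_{R\subseteq S}\tau_R$. Up to sign, $\tau_R$ is a sum of coefficients of $\mfG_R$ in degrees at least $\beta(R)+|R|$. So if $R\neq\emptyset$ and $\tau_R\neq0$, then
\[
e_\beta(R)\leq\deg\mfG_R-|R|-\ell_R\leq k .
\]
Thus $\tau$ is supported on $L=L_k(\beta)$, and
\[
m_k(\beta)=\sum_{R\in L}\tau_R\sum_{S\in L,\ S\supseteq R}\nu(S)=\sum_{R}\tau_R=s(\beta).
\]
Hence $\mfM_w^{(k)}=\mfG_w$.

Conversely, suppose that $\mfM_w^{(k)}=\mfG_w$. By (a), we have $m_q=m_k$ for all $q\geq k$. Proposition~\ref{prop:truncate} then shows that $h^q=0$ on $P$ for $q>\max(k,0)$, and that $h^0=1$ on $P$ if $k=-1$. By Lemma~\ref{lem:forget}, the same holds for every nonempty section $X_\beta$.

Let $S\neq\emptyset$, let $\gamma\in\supp(\mfG_S)$, and let $\beta$ be $\gamma$ extended by entries $N$ outside $S$. The coefficient of $\xx^\gamma$ in $\mfG_S$ is
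\[
\sum_{T\subseteq S}(-1)^{|T|}s(\beta-\one_T)=\chi(X_\beta,\cO(-\one_S)).
\]
So $H^j(X_\beta,\cO(-\one_S))\neq0$ for some $j$. For $R\supseteq S$, we have $e_\beta(R)-e_\beta(S)=\dim Y_R-\dim Y_S\geq0$. Lemma~\ref{lem:vanish}(ii) therefore gives $j\geq e_\beta(S)=|\gamma|-\ell_S$.

We bound $j$ from above using \eqref{eq:ss} with $V=S$, which is concentrated in columns $p\leq|S|$. If $k\geq0$, it is also concentrated in rows $q\leq k$, so $j\leq|S|+k$. If $k=-1$, only row $0$ is nonzero. Moreover $E_2^{|S|,0}=0$, because $H^0(X_{\beta-\one_S},\cO)$ consists of constants and these extend to any larger section. So again $j\leq|S|+k$. We conclude that $|\gamma|-\ell_S-|S|\leq k$, and hence $\kappa(w)\leq k$.
\end{proof}

\section{Proof of Proposition \ref{prop:patterns}}\label{sec:patterns}

We first express $\kappa(w)$ in terms of one-line notation. For $S\subseteq[n]$, define a permutation $w_S$ as follows. Read the entries of $w$ from left to right into a pool. After reading a position in $S$, remove the smallest entry of the pool and output it. At the end, output the remaining entries in increasing order. By \cite[Lemma~3.2]{HMS}, $\mfG_S$ is $\mfG_{w_S}$ with its variables renamed. In particular, $\ell_S=\ell(w_S)$.

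For an entry $y$ of a word $u$ of distinct numbers, the \newword{upper word} of $y$ consists of the entries that are larger than $y$ and to its right. Let $d_y(u)$ be the least number of deletions that make the upper word of $y$ increasing, and let $\reg(u)=\sum_yd_y(u)$. The degree formula of Pechenik, D.~Speyer, and A.~Weigandt \cite[Theorem~1.1]{PSW} says that $\deg\mfG_u-\ell(u)=\reg(u)$ for a permutation $u$. Therefore
\begin{equation}\label{eq:kappa}
\kappa(w)=\max_{\emptyset\neq S\subseteq[n]}\big(\reg(w_S)-|S|\big).
\end{equation}

The word $w_S$ increases after position $|S|$. So its $i$th entry contributes at most $\max(|S|-i,0)$, and $\reg(w_S)\leq\binom{|S|}2$. This is at most $|S|$ when $|S|\leq3$. If $w$ has no descent after position $3$, then $\mfG_S=\mfG_{S\cap[3]}$, and so $\kappa(w)\leq0$. For $w\in S_5$, it remains to see that $\reg(u)\leq4$ for all $u\in S_5$. The five entries of $u$ contribute at most $3,2,1,0,0$, respectively. The first contributes $3$ only for $u=15432$, where $\reg(u)=3$. If the second contributes $2$, then the third contributes $0$. This proves the second sentence of the proposition.

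For the first sentence, we may assume that $\sigma$ is obtained from $w$ by deleting one entry $v=w(p)$. We keep the names of the other positions and values. Given a nonempty $S\subseteq[n]\smallsetminus\{p\}$, put
\[
u=\sigma_S,\qquad u'=w_{S\cup\{p\}},\qquad u''=w_S.
\]
By \eqref{eq:kappa}, it suffices to show that $\reg(u)\leq\reg(u')-1$ or $\reg(u)\leq\reg(u'')$.

Compare the procedures for $u$ and $u'$. From position $p$ until $v$ is output, the pool for $u'$ is the pool for $u$ with one entry replaced by the larger entry $v$. Afterwards the pools agree. Following the replaced entry, we find
\[
u=A\,B_1q_1\,B_2q_2\cdots B_rq_r\,C,\qquad u'=A\,q_1B_1\,q_2B_2\cdots q_rB_r\,v\,C,
\]
where $r\geq0$, $q_1<\dots<q_r<v$, and $A,B_j,C$ are words such that all entries of $B_j$ are less than $q_j$.

We claim that $d_y(u)\leq d_y(u')$ for each $y\neq v$. Suppose that $y$ lies in $A$ or $C$ or is some $q_j$. Then its upper word in $u$ arises from its upper word in $u'$ by deleting $v$, if present, and removing inversions. Suppose that $y$ lies in $B_j$. Then its upper word in $u$ arises from its upper word in $u'$ by replacing $q_{i+1}$ with $q_i$ for $j\leq i\leq r$, where $q_{r+1}=v$. This replacement keeps increasing subsequences increasing. The claim follows, and so $\reg(u)\leq\reg(u')-d_v(u')$. We are done unless $d_v(u')=0$.

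In that case, the entries of $C$ larger than $v$ form an increasing sequence $v_1<\dots<v_t$. Put $v_0=v$. From position $p$ on, the pool for $u''$ is the pool for $u$ with one extra entry, initially $v$. Whenever the procedure for $u$ outputs an entry larger than the extra one, the two exchange roles. So $u''$ is obtained from $u$ by replacing each $v_j$ with $v_{j-1}$ and appending $v_t$. The part of $u''$ after $A$ thus has the same pattern as the part of $u$ after $A$, followed by a largest entry. These two parts contribute equally to $\reg$.

Now let $y$ lie in $A$. If $y>v$, its upper words in $u$ and $u''$ coincide. If $y<v$, its upper word in $u''$ is longer by one. Take an increasing subsequence of that word. If it uses an entry after $A$ that is less than $v$, then its entries in $A$ are less than $v$, and the same positions, omitting the final position of $u''$, give an increasing subsequence in $u$. Otherwise the same values, omitting $v$, give one. In both cases at most one entry is lost, so $d_y(u)\leq d_y(u'')$. Hence $\reg(u)\leq\reg(u'')$, which completes the proof. \qed

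\section{Two examples}\label{sec:example}

Let $w=124635$, so that $\mfS_w$ is the Schur polynomial $s_{(2,1)}(x_1,x_2,x_3,x_4)$ and $\ell=3$. We omit the last two coordinates, which vanish on $P$. We have $\reg(w)=2+2+1=5$. The maximum in \eqref{eq:kappa} is attained at $S=[4]$, and $\kappa(w)=1$.

The weight $m_0$ is $2$ at the four rearrangements of $(1,1,1,0)$ and is $1$ elsewhere on $P$. The weight $m_1$ differs from $m_0$ only at $(1,1,1,1)$, where it is $0$; the corresponding section is a curve of genus one. The M\"obius polynomials are symmetric, with the following coefficients.
\[
\begin{array}{c|rrrrrrrrrrr}
\beta&2100&1110&2200&2110&1111&2210&2111&2220&2211&2221&2222\\ \hline
\mfM_w^{(-1)}&1&1&-1&-2&-3&1&3&0&-1&0&0\\
\mfM_w^{(0)}&1&2&-1&-3&-7&2&6&-1&-3&1&0\\
\mfM_w^{(1)}&1&2&-1&-3&-8&2&7&-1&-4&2&-1
\end{array}
\]
By Theorem~\ref{thm:main}(c), the last row is $\mfG_w$. The first two rows first go wrong in degrees $3$ and $4$, respectively, as Theorem~\ref{thm:main}(b) requires. The first row is correct only in the columns $2100$ and $2200$, in agreement with Theorem~\ref{thm:local}(b).

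Our second example shows that $c_\beta$ is not a function of the terms of $\mfS_w$ that divide $\xx^\beta$. Let $\xx^\beta=x_1^2x_2^2x_3^2$, and take $u=23416587$ and $v=13724568$ in $S_8$. Then
\[
\mfG_u=x_1x_2x_3\Big(1-\prod_{i=1}^5(1-x_i)\Big)\Big(1-\prod_{i=1}^7(1-x_i)\Big),\qquad \mfS_v=s_{(4,1)}(x_1,x_2,x_3).
\]
In both $\mfS_u$ and $\mfS_v$, the terms dividing $\xx^\beta$ are
\[
2x_1^2x_2^2x_3+2x_1^2x_2x_3^2+2x_1x_2^2x_3^2 .
\]
Expanding the product shows that $[\xx^\beta]\mfG_u=-6$. On the other hand, $\kappa(v)\leq0$ by Proposition~\ref{prop:patterns}, and $m_0(\beta)=1$ for $v$. So Theorem~\ref{thm:main}(c) gives $[\xx^\beta]\mfG_v=1-6=-5$.

\end{document}
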